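\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,mathrsfs,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kq}{\mathfrak{q}}
\newcommand{\kf}{\mathfrak{f}}
\newcommand{\kd}{\mathfrak{d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Gal}{\mathrm{Gal}}
\renewcommand{\epsilon}{\varepsilon}

\title{The maximal order of the least non-split prime in $p$-extensions of function fields}
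\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a global function field of characteristic $p$, let $K/F$ be a non-trivial Galois extension of $p$-power degree, and let $\sL$ be the logarithm of its root discriminant. The Riemann hypothesis gives a prime of norm $O(\sL^2)$ which does not split completely in $K$, and the standard random model predicts one of norm $O(\sL\log\sL)$. We show that this prediction is false, and that the true maximal order is $\sL\exp(\Theta(\sqrt{\log\sL}))$. In characteristic $2$ this is the maximal order of the least quadratic nonresidue. In every characteristic, our examples also disprove the analogues over $\F_q[T]$ of the conjectured bounds for small generating sets and for $|L(1,\chi)|$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
For an extension $K/F$ of global fields of degree $n\ge2$, put
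\begin{align*}
\mathsf P(K/F)&=\min\{\N\kp:\kp\text{ is unramified and does not split completely in }K\},\\
\mathsf P_*(K/F)&=\min\{\N\kp:\kp\text{ does not split completely in }K\},
\end{align*}
where $\kp$ runs over the primes of $F$. The basic example is the least quadratic nonresidue modulo a prime $\ell$. Burgess \cite{Bur} bounded it by $O_\epsilon(\ell^{1/(4\sqrt e)+\epsilon})$, and Ankeny \cite{Ank} by $O((\log\ell)^2)$ under the Generalized Riemann Hypothesis (GRH). For Galois extensions of number fields, V.~K.~Murty \cite{Mur} deduced from GRH that
\begin{equation}\label{eq:Murty}
\mathsf P(K/F)\ll\Big(\frac1n\log D_K\Big)^2 .
\end{equation}
Unconditional bounds of the shape $D_K^{c/(n-1)}$ were found by Vaaler--Voloch \cite{VV}, Li \cite{Li}, Murty--Patankar \cite{MP} and Zaman \cite{Zam}. The zero-free half-planes in the recent preprints \cite{Ope,CT,Liu} replace such bounds by fixed powers of $\log D_K$; compare \cite{FSW}.

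Even GRH stops at the exponent $2$, which is not believed to be the truth. If the primes are modelled as splitting independently at random, the least quadratic nonresidue should be $O(\log\ell\log\log\ell)$. Montgomery \cite{Mon} showed under GRH that this order is reached. The same model underlies the conjecture of Bach and Huelsbergen \cite{BH} that $(\mathbb Z/M)^\times$ is generated by the primes up to $O(\log M\log\log M)$. It also suggests that $|L(1,\chi)|$, for $\chi$ modulo $M$, is at most $e^\gamma(\log\log M+\log\log\log M+O(1))$; see \cite{MV,GS,AMMP}.

Over function fields the Riemann hypothesis is a theorem, and the same gap appears. Let $F$ be a global function field of characteristic $p$ with constant field $\F_q$. For a Galois extension $K/F$ of degree $n$ with discriminant $\kd_{K/F}$, the analogue of $\frac1n\log D_K$ is
\[
\sL=\sL(K/F)=\max\Big\{q,\ \frac1n\deg\kd_{K/F}\Big\}.
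\]
Weil's theorem gives $\mathsf P(K/F)\ll_F\sL^2$, as in \eqref{eq:Murty}; see \cite{Sho,Wan,Hsu} for bounds of this type over $\F_q[T]$. Now consider cyclic extensions of degree $p$. There are $q^{O_F(y)}$ of them with $\sL\le y$, and each of the roughly $x/\log x$ primes of norm at most $x$ splits in a proportion $1/p$ of them. The model therefore predicts
\begin{equation}\label{eq:model}
\mathsf P_*(K/F)\ll_F\sL\log\sL .
\end{equation}
Cancellation beyond the range of Weil's bound is known for certain additive characters of special shape \cite{KL,GK}. We know of no published work that determines the maximal order of $\mathsf P$ in the family of all cyclic extensions of a given degree of a global field.

\subsection{Results}
We determine this maximal order when the degree is the characteristic. It is larger than \eqref{eq:model} by more than any power of $\log\sL$.

\begin{thm}\label{thm:main}
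Let $F$ be a global function field of characteristic $p$ with constant field $\F_q$.
\begin{enumerate}
\item[(i)] There are infinitely many geometric cyclic extensions $K/F$ of degree $p$, each ramified at a single prime, such that
\[
\mathsf P_*(K/F)\ \ge\ \sL\, q^{\frac45\sqrt{\log_q\sL}} .
\]
\item[(ii)] There is a constant $C=C(F)$ such that every finite Galois extension $K/F$ whose group has a quotient of order $p$ satisfies
\[
\mathsf P(K/F)\ \le\ \sL\, q^{C\sqrt{\log_q\sL}} .
\]
\end{enumerate}
\end{thm}

\begin{rems*}\
\begin{itemize}
\item Part (ii) covers every non-trivial Galois extension of $p$-power degree, uniformly in the degree. Since $\mathsf P_*\le\mathsf P$, each part is sharp apart from the constant in front of the square root.
\item If $p=2$ and $K/F$ is geometric and quadratic, Theorem \ref{thm:technical} gives the bound in (ii) for the least split prime as well as for the least inert prime.
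\item We prove nothing about number fields, or about extensions of degree prime to $p$. Both halves of the argument use the fact that the Frobenius element of an Artin--Schreier extension is given by a trace. In particular, the analogue of \eqref{eq:model} for quadratic characters with $q$ odd is left open.
\end{itemize}
\end{rems*}

We record two consequences for $F=\F_q(T)$. The first shows that the analogue of the Bach--Huelsbergen conjecture fails for the moduli $T^N$. That analogue would have $\log_q\log_qN+O(1)$ as its second term.

\begin{cor}\label{cor:gen}
Let $k(N)$ be the least $k$ such that $\F_q^\times$ and the monic irreducible polynomials $P\ne T$ of degree at most $k$ generate $(\F_q[T]/T^N)^\times$. Then
\[
k(N)\le\log_qN+O_q\big(\sqrt{\log N}\big)
\]
for all $N\ge2$, while $k(N)\ge\log_qN+\frac45\sqrt{\log_qN}$ for infinitely many $N$.
\end{cor}

\begin{cor}\label{cor:L1}
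There are infinitely many primitive Dirichlet characters $\chi$ of order $p$ over $\F_q[T]$ such that, with $M$ the conductor of $\chi$,
\[
|L(1,\chi)|\ge e^\gamma\Big(\log_q\deg M+\tfrac45\sqrt{\log_q\deg M}\Big).
\]
\end{cor}

Here the model predicts the second term $\log_q\log_q\deg M+O(1)$. Lumley \cite{Lum} conjectured this for quadratic characters with $q$ odd. Corollary \ref{cor:L1} does not contradict her conjecture, but it shows that the conjecture extends neither to even $q$ nor to characters of arbitrary order.

Theorem \ref{thm:main} is about the traces $h(\xi)+h(\xi)^q+\dots+h(\xi)^{q^{j-1}}$ of a function $h$ at points $\xi$ over $\F_{q^j}$. These are sums over periodic orbits of the Frobenius map, so it may be read as a sharp finite version of Liv\v sic's theorem \cite{Liv} for that map. It is familiar from the theory of trace codes that a polynomial of low degree, such as $x^{1+q^a}-x^{1+q^{j-a}}$, can have trace identically zero for one value of $j$. For (i) we use an alternating sum over permutations to achieve this for all small $j$ at once.

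For (ii) we cut an orbit into blocks and vary the lengths of the blocks. The part of the trace coming from one block can be expressed without reference to the preceding block, so a mixed difference in all the lengths vanishes. This gives a recurrence, which carries the vanishing of traces upward into the range where Weil's bound forbids it. The expansion of functions in powers of Frobenius comes from Bombieri's form of Stepanov's method \cite{Bom}. The mixed difference is modelled on the box norms of \cite{BNS,Gow}.

Section \ref{sec:count} contains the counting estimates, and Section \ref{sec:rec} contains the recurrence. Theorem \ref{thm:main}(ii) is proved in Section \ref{sec:proof}. Section \ref{sec:poly}, whose construction is independent of these, contains the proofs of Theorem \ref{thm:main}(i) and of the corollaries.

\subsection*{Notation}
The primes of $F$ are all its places, and $\N\kp=q^{\deg\kp}$. An extension is \emph{geometric} if it does not enlarge the constant field. We write $X$ for the smooth projective curve of $F$ and $g$ for its genus. Poles are counted over $\Bbbk=\overline{\F}_q$, with multiplicity. For a vector $\bs$ of non-negative integers, $|\bs|$ is the sum of its entries. Subscripts on $O$ and $\ll$ show what the implied constant may depend on. Standard facts about function fields are taken from \cite{Ros,Sti}.

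\section{Counting points and functions}\label{sec:count}

In this section and the next we assume that $X$ has an $\F_q$-rational point $\infty$. Vector spaces are over $\Bbbk$. The Riemann--Roch space $L(D)$ of a divisor $D$ satisfies
\begin{equation}\label{eq:RR}
\deg D+1-g\le\dim L(D)\le\max\{0,\deg D+1\}.
\end{equation}
Let $\phi\colon X\to X$ be the $q$-power Frobenius morphism. If $a\in\Bbbk(X)$ has a pole of order $\nu$ at $\infty$ and no other pole, then $a\circ\phi$ has a pole of order $q\nu$ at $\infty$ and no other pole.

Given $h\in F$, let $Z_j$ be the set of points of $X(\F_{q^j})$ other than $\infty$ and the poles of $h$. This set is stable under $\phi$. Define
\[
T_j=\sum_{i=0}^{j-1}h\circ\phi^i=\sum_{i=0}^{j-1}h^{q^i},
\qquad
\beta_j=\min\Big\{1,\ q^{-j}\min_{c\in\Bbbk}\#\{\xi\in Z_j:T_j(\xi)\ne c\}\Big\}.
\]
Thus $\beta_j$ measures how far the trace $T_j$ is from being constant on $Z_j$.

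\begin{lem}\label{lem:AS}
Let $m$ be an integer, sufficiently large in terms of $F$. Let $K/F$ be a geometric cyclic extension of degree $p$ whose conductor $\kf$ has degree at most $q^{m-2}$. There are a function $h\in F$ with at most $q^m$ poles and an identification $\Gal(K/F)=\F_p$ such that:
\begin{enumerate}
\item[(a)] if $\xi\in Z_j$ lies over the prime $\kp$, then $\kp$ is unramified and $T_j(\xi)=(j/\deg\kp)\,\mathrm{Frob}_\kp$;
\item[(b)] $\beta_{3m}\ge1/3$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $K=F(y)$ with $y^p-y=u\in F$. Suppose that $u$ has a pole of order $p\nu$ at a prime $\kp\neq\infty$. We lower this order by subtracting $w^p-w$, where $w\in F$ is regular outside $\{\kp,\infty\}$ and has a pole of order $\nu$ at $\kp$ with a suitable leading coefficient. Having done this at all $\kp\ne\infty$, we do the same at $\infty$ as long as $\nu\ge2g$, with $w$ regular outside $\infty$.

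In the end each pole of $u$ has order prime to $p$, except possibly a pole of order less than $2gp$ at $\infty$. A pole of order $d$ prime to $p$ is a ramified prime with conductor exponent $d+1$ \cite[Proposition 3.7.8]{Sti}. Hence $u$ has at most $\deg\kf+2gp$ poles. The function $h=u+u^p+\dots+u^{q/p}$ has its poles at the same points, and has at most $q^m$ of them. For $\xi\in Z_j$ we have $T_j(\xi)=\Tr_{\F_{q^j}/\F_p}u(\xi)$, which gives (a).

Let $\psi$ be a non-trivial character of $\F_p$. Since $K/F$ is geometric, Weil's theorem gives
\[
\Big|\sum_{\xi\in Z_j}\psi(T_j(\xi))\Big|\le(2g-2+\deg\kf)q^{j/2}+1 .
\]
Also $|Z_j|=q^j+O_F(q^{j/2}+q^m)$. So $T_{3m}$ takes each value in $\F_p$ at $q^{3m}/p+O_F(q^{5m/2})$ points of $Z_{3m}$, and (b) follows.
\end{proof}

For a vector $\bs=(s_1,\dots,s_\ell)$ of positive integers, put
\[
V(s_i)=L\big((q^{s_i}-2)\infty\big),\qquad V(\bs)=V(s_1)\otimes\dots\otimes V(s_\ell).
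\]
We regard elements of $V(\bs)$ as functions of $\ell$ points of $X$. Define a linear map $\iota_\bs\colon V(\bs)\to\Bbbk(X)$ by
\[
(\iota_\bs A)(\xi)=A\big(\xi,\ \phi^{s_1}\xi,\ \phi^{s_1+s_2}\xi,\ \dots,\ \phi^{s_1+\dots+s_{\ell-1}}\xi\big).
\]

\begin{lem}\label{lem:digits}
Suppose that $\ell\le r$, that $s_i\ge s$ for all $i$, and that $\eta=r(g+2)q^{-s}\le1/2$. Put $j=|\bs|$.
\begin{enumerate}
\item[(a)] The map $\iota_\bs$ is injective, its image lies in $L((q^j-q^{j-s_\ell}-1)\infty)$, and $\dim V(\bs)\ge(1-\eta)q^j$.
\item[(b)] If $H\in F$ has at most $q^{j-s}$ poles, then
\[
\{A\in V(\bs):H\cdot\iota_\bs A\in\iota_\bs V(\bs)\}
\]
has codimension at most $2\eta\dim V(\bs)$ in $V(\bs)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis of each $V(s_i)$ whose members have distinct pole orders $\nu_i\in[0,q^{s_i}-2]$ at $\infty$. The images of the product basis have pole orders $\sum_i\nu_iq^{s_1+\dots+s_{i-1}}$. These integers are distinct, by uniqueness of expansions in a mixed base, and are at most $q^j-q^{j-s_\ell}-1$. By \eqref{eq:RR},
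\[
\dim V(\bs)\ge\prod_i(q^{s_i}-1-g)\ge q^j-r(g+1)q^{j-s}.
\]
This proves (a).

Let $D$ be the polar divisor of $H$. Both $\iota_\bs V(\bs)$ and $H\cdot\iota_\bs V(\bs)$ lie in $L((q^j-1)\infty+D)$, which has dimension at most $q^j+q^{j-s}$. The codimension of $\iota_\bs V(\bs)$ in this space is at most $\eta q^j\le2\eta\dim V(\bs)$. The same bound holds for the codimension of its preimage under $A\mapsto H\cdot\iota_\bs A$.
\end{proof}

\section{A recurrence inequality for traces}\label{sec:rec}

The next proposition says that if the trace is nearly constant in each degree of a short interval, then it is nearly constant in a higher degree. The size of the binomial factor is what leads to the square root in Theorem \ref{thm:main}(ii).

\begin{prop}\label{prop:rec}
Let $h\in F$ have at most $q^m$ poles, where $q^m\ge16g^2$. Let $j,r,s$ be integers with
\[
2\le r\le s,\qquad 2rs\le j\le4rs,\qquad j\ge m+11s,\qquad \eta=r(g+2)q^{-s}\le\tfrac12 .
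\]
Then
\[
\beta_j\le3\binom{s+2r}{r}\Big(r\eta+\max_{j-2s\le i\le j-s}\beta_i\Big).
\]
\end{prop}

\begin{proof}
Denote the maximum by $\beta$. We may assume that $\beta<1$. Choose $\bt=(t_1,\dots,t_r)$ with $|\bt|=j$ and $2s\le t_a\le4s$. Indices $a$ are read modulo $r$. Put
\[
\cC=\{\bu\in\{0,1,\dots,s\}^r:|\bu|<s+r\},\qquad\text{so that}\qquad|\cC|\le\binom{s+2r}{r}.
\]
For $\bu\in\cC$ the entries of $\bt-\bu$ lie in $[s,4s]$, and their sum $j(\bu)=j-|\bu|$ satisfies
\begin{equation}\label{eq:level}
j(\bu)\ge j-2s\ge m+9s .
\end{equation}
We work in the single vector space
\[
\cV=\bigotimes_{a=1}^r\ \bigotimes_{i=0}^{s}V(t_a-i),
\]
and write $z_{a,i}$ for the variable in the factor $(a,i)$. The \emph{relative codimension} of a subspace is its codimension divided by $\dim\cV$.

\medskip\noindent\emph{Evaluation maps.}
Each $\bu\in\cC$ selects the $r$ factors $(a,u_a)$, and so gives a decomposition $\cV=V(\bt-\bu)\otimes W_\bu$. For $\xi\in Z_{j(\bu)}$, put $\xi_1=\xi$ and $\xi_{a+1}=\phi^{t_a-u_a}\xi_a$. This is consistent with reading $a$ modulo $r$, because $\phi^{j(\bu)}\xi=\xi$. Let
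\[
\ev_{\bu,\xi}\colon\cV\to W_\bu
\]
be the substitution $z_{a,u_a}=\xi_a$ for $1\le a\le r$. We claim that
\begin{equation}\label{eq:inj}
\ev_{\bu,\xi}A=0\ \text{ for all }\xi\in Z_{j(\bu)}\quad\Longrightarrow\quad A=0 .
\end{equation}
Indeed, write $j'=j(\bu)$. By Weil's bound, \eqref{eq:level} and $4g\le q^{m/2}$,
\[
|Z_{j'}|\ge q^{j'}-2gq^{j'/2}-q^m\ge q^{j'}-q^{j'-4s}.
\]
By Lemma \ref{lem:digits}(a), a non-zero element of $V(\bt-\bu)$ maps to a non-zero function with fewer zeros than this. Apply this to the coordinates of $A$ in a basis of $W_\bu$.

\medskip\noindent\emph{Multiplication operators.}
Cutting the orbit of $\xi\in Z_{j(\bu)}$ into $r$ blocks gives
\begin{equation}\label{eq:blocks}
T_{j(\bu)}(\xi)=\sum_{a=1}^rT_{t_a-u_a}(\xi_a).
\end{equation}
Fix $a$ and $\bu$. Put $H=T_{t_a-u_a}$ and
\[
\bs=(t_a-u_a,\ t_{a+1}-u_{a+1},\ \dots,\ t_{a+r-2}-u_{a+r-2}).
\]
This vector lists the block lengths in cyclic order, starting with block $a$ and omitting block $a-1$. By \eqref{eq:level} we have $|\bs|\ge m+5s$, so $H$ has at most $q^{m+4s}\le q^{|\bs|-s}$ poles.

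Identify $V(\bs)$ with the product of the factors $(b,u_b)$ of $\cV$ with $b\ne a-1$. Let $M_{a,\bu}$ act as $\iota_\bs^{-1}H\iota_\bs$ on $V(\bs)$ and as the identity on all other factors. By Lemma \ref{lem:digits}(b), this is a linear map into $\cV$, defined on a subspace of relative codimension at most $2\eta$. It has two properties:
\begin{gather}
M_{a,\bu}\text{ does not depend on }u_{a-1},\label{eq:indep}\\
\ev_{\bu,\xi}(M_{a,\bu}A)=T_{t_a-u_a}(\xi_a)\,\ev_{\bu,\xi}A\qquad(\xi\in Z_{j(\bu)}).\label{eq:mult}
\end{gather}
The first is clear from the construction. The second holds because $\ev_{\bu,\xi}$ acts on $V(\bs)$ by $A'\mapsto(\iota_\bs A')(\xi_a)$.

Let $\cV'$ be the common domain of all the $M_{a,\bu}$. It has relative codimension at most $2r\eta|\cC|$. On $\cV'$ define $N_\bu=\sum_aM_{a,\bu}$. By \eqref{eq:blocks} and \eqref{eq:mult},
\begin{equation}\label{eq:N}
\ev_{\bu,\xi}(N_\bu A)=T_{j(\bu)}(\xi)\,\ev_{\bu,\xi}A\qquad(A\in\cV',\ \xi\in Z_{j(\bu)}).
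\end{equation}
If $|\bu|<s$, then $\bu+\omega\in\cC$ for every $\omega\in\{0,1\}^r$, and \eqref{eq:indep} gives the recurrence
\begin{equation}\label{eq:cube}
\sum_{\omega\in\{0,1\}^r}(-1)^{|\omega|}N_{\bu+\omega}=0\qquad\text{on }\cV'.
\end{equation}

\medskip\noindent\emph{Solving the recurrence.}
Let $\bu\in\cC$ with $|\bu|\ge s$. Then $j-2s\le j(\bu)\le j-s$. So there is $c_\bu\in\Bbbk$ such that $T_{j(\bu)}=c_\bu$ outside a set $B_\bu\subset Z_{j(\bu)}$ of at most $\beta q^{j(\bu)}$ points. Since $\dim V(\bt-\bu)\ge\frac12q^{j(\bu)}$, the conditions $\ev_{\bu,\xi}A=0$ for $\xi\in B_\bu$ define a subspace of relative codimension at most $2\beta$. Let $\cV''$ be the intersection of $\cV'$ with all these subspaces. Then
\begin{equation}\label{eq:dim}
\frac{\dim\cV''}{\dim\cV}\ge1-2|\cC|(r\eta+\beta).
\end{equation}

By \eqref{eq:N} and \eqref{eq:inj}, we have $N_\bu A=c_\bu A$ for all $A\in\cV''$ whenever $|\bu|\ge s$. By \eqref{eq:cube} and downward induction on $|\bu|$, every $N_\bu$ with $\bu\in\cC$ acts on $\cV''$ as a scalar. In particular $N_{\mathbf 0}A=cA$ on $\cV''$ for some $c\in\Bbbk$.

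Let $B=\{\xi\in Z_j:T_j(\xi)\ne c\}$. By \eqref{eq:N}, $\ev_{\mathbf 0,\xi}$ vanishes on $\cV''$ for each $\xi\in B$. Hence $\cV''\subset U\otimes W_{\mathbf 0}$, where $U$ consists of those $A\in V(\bt)$ for which $\iota_\bt A$ vanishes on $B$. By Lemma \ref{lem:digits}(a) and \eqref{eq:RR},
\[
\dim U\le\max\{0,\ q^j-|B|\}\le(1-\beta_j)q^j .
\]
Therefore $\dim\cV''/\dim\cV\le(1-\beta_j)/(1-\eta)$. Comparing with \eqref{eq:dim}, we obtain
\[
\beta_j\le\eta+2|\cC|(r\eta+\beta)\le3|\cC|(r\eta+\beta).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}(ii)}\label{sec:proof}

We no longer assume that $X$ has a rational point. The upper bound comes from a more precise statement about cyclic extensions.

\begin{thm}\label{thm:technical}
There is a constant $C_1=C_1(F)$ with the following property. Let $K/F$ be a geometric cyclic extension of degree $p$ whose conductor has degree at most $q^\lambda$, where $\lambda\ge1$. Then there is a degree $d\le\lambda+C_1\sqrt\lambda$ such that, for every $\sigma\in\Gal(K/F)$, more than $q^\lambda$ primes of $F$ of degree $d$ are unramified in $K$ with Frobenius different from $\sigma$.
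\end{thm}

\subsection{Proof of Theorem \ref{thm:main}(ii) from Theorem \ref{thm:technical}}
Let $n=[K:F]$, and define $\lambda$ by $q^\lambda=2\sL$. As $K/F$ is Galois, each ramified prime occurs in $\kd_{K/F}$ with multiplicity at least $n/2$. So at most $q^\lambda$ primes ramify in $K$.

Let $K_1/F$ be a cyclic subextension of degree $p$, with conductor $\kf$. By the conductor-discriminant formula and the behaviour of discriminants in towers,
\[
\frac{p-1}{p}\deg\kf=\frac1p\deg\kd_{K_1/F}\le\frac1n\deg\kd_{K/F},
\]
so $\deg\kf\le q^\lambda$. If $K_1/F$ is geometric, apply Theorem \ref{thm:technical} with $\sigma$ the identity. It gives more than $q^\lambda$ primes of degree at most $\lambda+C_1\sqrt\lambda$ which do not split in $K_1$.

Otherwise $K_1/F$ is the constant field extension of degree $p$, and no prime of degree coprime to $p$ splits in it. By the prime number theorem for $F$, there are more than $q^\lambda$ such primes of degree at most $\lambda+O_F(\sqrt\lambda)$.

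In either case one of these primes is unramified in $K$, and it does not split completely in $K$. \qed

\subsection{Proof of Theorem \ref{thm:technical}}
By enlarging $C_1$, we may assume that $\lambda$ is large in terms of $F$. Choose $e=e(F)$ such that $X$ has a point over $\F_{q_1}$, where $q_1=q^e$. Put $F'=F\F_{q_1}$ and $K'=K\F_{q_1}$. Then $K'/F'$ is geometric and cyclic of degree $p$, and its conductor has the same degree as that of $K/F$. We apply Sections \ref{sec:count} and \ref{sec:rec} to $K'/F'$, with $q_1$ in place of $q$. Set
\[
m=\lceil\lambda/e\rceil+2,\qquad\rho=\lceil400\sqrt m\,\rceil,\qquad\epsilon=2^{-\rho/13},
\]
and let $h$ be given by Lemma \ref{lem:AS}. We claim that
\begin{equation}\label{eq:claim}
\beta_j>\epsilon\quad\text{for some }j\text{ with }m+\rho/2\le j\le m+\rho .
\end{equation}

Suppose not. Let $j=m+R$ with $\rho<R\le2m$, and put
\[
s=\lfloor R/11\rfloor,\qquad r=\lfloor j/(2s)\rfloor .
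\]
Then $s\ge R/12$, $r\ge2$, $2rs\le j\le4rs$ and $j\ge m+11s$. Also $r\le18m/R\le s$, because $R^2\ge216m$. Since $m$ is large,
\[
r\eta\le m^2(g+2)2^{-\rho/12}\le\epsilon .
\]
So Proposition \ref{prop:rec} applies. It gives an integer $R'$ with $R/2\le R'\le11R/12$ and
\[
\beta_{m+R}+\epsilon\le4\binom{s+2r}{r}(\beta_{m+R'}+\epsilon).
\]
Using $\log(3y)+1\le\frac52y^{1/4}$ for $y\ge1$, together with $rs\le3m/2$, we find
\[
\log\binom{s+2r}{r}\le r\Big(\log\frac{3s}{r}+1\Big)\le\frac52(rs)^{3/4}s^{-1/2}\le11.8\,m^{3/4}R^{-1/2}.
\]
As $m^{3/4}R^{-1/2}\gg m^{1/4}$ is large, it follows that
\begin{equation}\label{eq:step}
\beta_{m+R}+\epsilon\le\exp\big(12m^{3/4}R^{-1/2}\big)(\beta_{m+R'}+\epsilon).
\end{equation}

Start from $R=2m$ and apply \eqref{eq:step} repeatedly until $R'\le\rho$. At that stage $R'\ge\rho/2$, so $\beta_{m+R'}\le\epsilon$ by our assumption. The values of $R$ used all exceed $\rho$, and each is at most $11/12$ of the one before. The sum of their values of $R^{-1/2}$ is therefore at most
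\[
\rho^{-1/2}\big(1-\sqrt{11/12}\big)^{-1}\le24\rho^{-1/2}.
\]
Hence
\[
\beta_{3m}\le2\epsilon\exp\big(288m^{3/4}\rho^{-1/2}\big)\le2\exp\big(-21\sqrt m+15\sqrt m\big).
\]
This contradicts Lemma \ref{lem:AS}(b), and \eqref{eq:claim} follows.

Take $j$ as in \eqref{eq:claim}, and let $\sigma\in\Gal(K/F)=\F_p$. Then $T_j(\xi)\ne\sigma$ for more than $\epsilon q_1^j\ge q_1^{m+\rho/3}$ points $\xi\in Z_j$. Only $O_F(q_1^{j/2})=O_F(q_1^m)$ of these have degree less than $ej$ over $\F_q$. Each of the others lies over a prime of $F$ of degree $ej$. Such a prime splits completely in $F'$, so by Lemma \ref{lem:AS}(a) it is unramified in $K$ with Frobenius $T_j(\xi)$.

Each prime accounts for $ej$ points, so we obtain more than $q_1^m\ge q^\lambda$ primes. Their degree is $d=ej\le e(m+\rho)=\lambda+O_F(\sqrt\lambda)$. \qed

\section{Polynomials with vanishing traces}\label{sec:poly}

In this section $n\ge2$ is an even integer and
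\[
k=\tfrac32n(n+1)-1 .
\]
For a polynomial $h\in\F_q[x]$, having trace zero on $\F_{q^j}$ for all $j\le k$ amounts to about $q^k/k$ linear conditions. A count of parameters thus suggests that there are no non-trivial solutions of degree much below $q^k/k$. The following solutions have degree about $q^{k-\sqrt{2k/3}}$.

\begin{prop}\label{prop:poly}
There is an $\F_p$-subspace $\cH\subset x\F_p[x]$ of dimension $n$ such that every non-zero $h\in\cH$ has the following properties:
\begin{enumerate}
\item[(a)] $\deg h$ is prime to $p$, and $q^{k-n}<\deg h\le10n\,q^{k-n}$;
\item[(b)] $\Tr_{\F_{q^j}/\F_q}h(\xi)=0$ for all $1\le j\le k$ and all $\xi\in\F_{q^j}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $0\le\nu<n$, consider the symmetric polynomial
\[
G(z_0,\dots,z_n)=(z_0z_1\cdots z_n)^{1+p\nu}\prod_{\substack{0\le a,b\le n\\a\ne b}}\ \prod_{i=0}^{n-1}\big(z_a^{q^i}-z_b\big).
\]
Let $\be=(e_1,\dots,e_n)$ run over the orderings of $\{n,n+1,\dots,2n-1\}$. Let $\operatorname{sgn}\be$ be the sign of $\prod_{a<b}(e_a-e_b)$. Put $f_0=0$ and $f_a=e_1+\dots+e_a$. The last partial sum is the same for every $\be$, namely
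\[
f_n=\Pi:=\tfrac12n(3n-1),\qquad\text{and}\qquad k=\Pi+2n-1 .
\]
Define
\[
G_\be(x)=G\big(x^{q^{f_0}},x^{q^{f_1}},\dots,x^{q^{f_n}}\big),\qquad h_\nu=\sum_\be\operatorname{sgn}(\be)\,G_\be .
\]
We take $\cH$ to be the span of $h_0,\dots,h_{n-1}$.

\medskip\noindent\emph{Degrees.}
If $a<b$ and $0\le i<n$, then $f_b-f_a\ge n>i$. So after the substitution, $z_a^{q^i}-z_b$ has degree $q^{f_b}$ and $z_b^{q^i}-z_a$ has degree $q^{f_b+i}$. Hence
\[
\deg G_\be=\sum_{b=0}^n(1+p\nu+bE)\,q^{f_b},\qquad E=n+\sum_{i=0}^{n-1}q^i .
\]
The decreasing ordering maximizes all the $f_b$ at once, and no other ordering does. So exactly one term of $h_\nu$ has the largest degree, and $\deg h_\nu$ is given by the displayed formula for that ordering.

This degree is congruent to $1$ modulo $p$ and increases strictly with $\nu$. We have $q^{n-1}<E\le3q^{n-1}$, $1+p\nu\le nq^{n-1}$ and $\sum_bq^{f_b}\le2q^\Pi$. So the degree lies in $(q^{\Pi+n-1},\,10nq^{\Pi+n-1}]$, and $\Pi+n-1=k-n$. Since the $h_\nu$ have distinct degrees, $\dim\cH=n$ and (a) holds.

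It remains to prove (b) for each $h_\nu$. Let $\xi\in\F_{q^j}$.

\medskip\noindent\emph{The case $j\le\Pi+n-1$.}
Fix $\be$. We have $f_1\le2n-1$, and consecutive $f_b$ differ by at most $2n-1$. So the intervals $[f_b-n+1,f_b+n-1]$ with $1\le b\le n$ cover all the integers in $[n,\Pi+n-1]$. This range contains a multiple of $j$: it contains $j$ itself if $j\ge n$, and it consists of $\Pi\ge n$ consecutive integers.

Therefore $f_b\equiv\pm i\pmod j$ for some $b\ge1$ and $0\le i<n$. One of the factors $z_0^{q^i}-z_b$ and $z_b^{q^i}-z_0$ then vanishes, and $G_\be(\xi)=0$. Thus $h_\nu(\xi)=0$.

\medskip\noindent\emph{The case $j=\Pi+v$ with $n\le v\le2n-1$.}
Each $\be$ has $e_b=v$ for exactly one $b$. Define
\[
\be'=(e_{b+1},\dots,e_n,\ v,\ e_1,\dots,e_{b-1}).
\]
The map $\be\mapsto\be'$ exchanges the two strings on either side of $v$, so it is an involution. It reverses the order of
\[
(b-1)(n-b)+(b-1)+(n-b)=b(n+1-b)-1
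\]
pairs. This number is odd because $n+1$ is odd. Hence $\operatorname{sgn}\be'=-\operatorname{sgn}\be$, and in particular $\be'\ne\be$.

Adding $f_b$ to the partial sums $f_0',\dots,f_n'$ of $\be'$ gives
\[
f_b,\ f_{b+1},\ \dots,\ f_n,\ j+f_0,\ j+f_1,\ \dots,\ j+f_{b-1}.
\]
Modulo $j$, this is a rearrangement of $f_0,\dots,f_n$. As $G$ is symmetric and has coefficients in $\F_p$, it follows that
\[
G_{\be'}(\xi)^{q^{f_b}}=G_\be(\xi).
\]
So $G_\be(\xi)$ and $G_{\be'}(\xi)$ have the same trace to $\F_q$, and the terms of the trace of $h_\nu(\xi)$ cancel in pairs.
\end{proof}

Table \ref{table} shows the gain for $q=2$. The count of parameters would predict a ratio of order $k$.

\begin{table}[ht]
\begin{tabular}{c|c|c}
$n$&$k$&$2^k/\deg h\ge$\\\hline
20&629&$5.2\times10^{3}$\\
30&1394&$3.5\times10^{6}$\\
40&2459&$2.7\times10^{9}$\\
50&3824&$2.2\times10^{12}$
\end{tabular}
\medskip
\caption{The bound of Proposition \ref{prop:poly} for $q=2$.}\label{table}
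\end{table}

Since $\frac45\sqrt k\le0.98(n+1)$, the following implication holds for all large $n$:
\begin{equation}\label{eq:numerics}
1\le Y\le11n(k+1)q^{k-n}\quad\Longrightarrow\quad\log_qY+\tfrac45\sqrt{\log_qY}\le k .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(i)}
Let $n$ be large in terms of $F$, and choose a prime $\kq$ of $F$ of degree $k+1$. By the Riemann--Roch theorem, there is $w\in F$ with a simple pole at $\kq$ and no other pole. Take a non-zero $h\in\cH$, of degree $d$, and let
\[
K=F(y),\qquad y^p-y=h(w).
\]
The only pole of $h(w)$ is $\kq$, and its order $d$ is prime to $p$. So $K/F$ is cyclic of degree $p$, totally ramified at $\kq$ and unramified elsewhere. It is therefore geometric, and its conductor is $(d+1)\kq$. In particular
\[
\sL\le(d+1)(k+1)\le11n(k+1)q^{k-n}.
\]

If $\kp$ has degree $j\le k$, then $w(\kp)\in\F_{q^j}$. By Proposition \ref{prop:poly}(b), $h(w(\kp))$ has trace zero over $\F_p$, so $\kp$ splits completely in $K$. Thus $\mathsf P_*(K/F)>q^k$, and \eqref{eq:numerics} gives the result. \qed

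\subsection{Proof of Corollary \ref{cor:gen}}
Let $F=\F_q(T)$. By class field theory, the characters of $(\F_q[T]/M)^\times/\F_q^\times$ correspond to the cyclic extensions of $F$ of conductor dividing $M$ in which the infinite place splits completely. The value of such a character at a monic irreducible $P\nmid M$ is its value at the Frobenius of $P$.

For $M=T^N$ this group is a $p$-group. If the primes of degree at most $k_0$ fail to generate it, then some character of order $p$ is trivial on all of them. The corresponding extension is ramified exactly at $T$ and has $\sL\le\max\{q,N\}$. All its unramified primes of degree at most $k_0$ split. The upper bound now follows from Theorem \ref{thm:main}(ii).

For the lower bound, take a non-zero $h\in\cH$ and put $N=\deg h+1$. The extension $y^p-y=h(1/T)$ has conductor $T^N$. The infinite place splits in it because $h(0)=0$, and so does every $P\ne T$ of degree at most $k$. Hence $k(N)>k$, and we apply \eqref{eq:numerics} with $Y=N$. \qed

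\subsection{Proof of Corollary \ref{cor:L1}}
Let $n$ be large, and let $Q\in\F_q[T]$ be monic and irreducible of degree $k+1$. For non-zero $h\in\cH$, the extension $y^p-y=h(1/Q)$ corresponds to a primitive Dirichlet character $\chi_h$ of order $p$. Its conductor is $M=Q^{\deg h+1}$, and $\deg M\le11n(k+1)q^{k-n}\le q^k$. We have
\[
\log|L(1,\chi_h)|=\sum_{j\ge1}\frac{\operatorname{Re}S_j(h)}{jq^j},\qquad
S_j(h)=\sum_{\substack{\xi\in\F_{q^j}\\Q(\xi)\ne0}}\exp\Big(\frac{2\pi i}{p}\Tr_{\F_{q^j}/\F_p}h\big(1/Q(\xi)\big)\Big).
\]

For $j\le k$, Proposition \ref{prop:poly}(b) gives $S_j(h)=q^j$. Weil's bound $|S_j(h)|\le q^{k+j/2}$ shows that the terms with $j>3k$ contribute $O(q^{-k/2})$. For the remaining $j$, orthogonality gives $\sum_{h\in\cH}S_j(h)\ge0$. So the average of $S_j(h)$ over non-zero $h\in\cH$ is at least $-q^j/(p^n-1)$. Consequently some non-zero $h$ satisfies
\[
\log|L(1,\chi_h)|\ge\sum_{j\le k}\frac1j-O\big(p^{-n}+q^{-k/2}\big)\ge\log k+\gamma .
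\]
In the last step we used $\sum_{j\le k}1/j\ge\log k+\gamma+1/(3k)$ and $k\asymp n^2$. Thus $|L(1,\chi_h)|\ge e^\gamma k$, and we apply \eqref{eq:numerics} with $Y=\deg M$. \qed

\end{document}
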